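\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\on}{\operatorname}

\begin{document}

\title[Faithfulness of a Single Localization]
{Faithfulness of a Single Localization\\ of Vertex Algebra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Faithfulness Theorem of Arakawa, Dai and Song,
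in both its general and its geometric form. The proof consists of a binomial
expansion and the extraction of one coefficient from a commutator. It uses no
Virasoro operators, primary vectors or lowest weight vectors. The conclusion
is stronger than the original one: either of the two localizations suffices
by itself, every module embeds in its localization, and localization is fully
faithful.
\end{abstract}
\maketitle

\section{Introduction}

Inverting an element \(f\) of a commutative ring destroys every module
supported on the zeros of \(f\). Arakawa, Dai and Song \cite{ADS} found a
class of vertex algebras for which this loss can be controlled. Such a vertex
algebra \(V\) has two nonnegative quasi-conformal structures, and an element of
weight zero for each, say \(f\) and \(g\). The leading OPE coefficient of
suitable high powers \(f^N\) and \(g^N\) is assumed to be a nonzero scalar. The
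\emph{Faithfulness Theorem} \cite[Theorems 4.2 and 5.3]{ADS} concerns modules
\(M\) that are bounded below in both gradings. It states that the pair of
localizations \((M_f,M_g)\) detects vanishing, injectivity and surjectivity of
morphisms, the ascending chain condition, and simplicity of \(V\). It underlies
the results of \cite{ADS} on BRST reductions, and it is applied to hypertoric
varieties in \cite{AFM}. In this paper we give a simpler proof, which shows
that \(M_f\) alone detects all of these properties
(Theorems~\ref{th:faithful} and~\ref{th:geometric}).

The argument compares two orders of vanishing. Suppose that a power of
\(f_{(-1)}\) kills \(m\in M\). The gradings make \(f_{(k)}\) and \(g_{(k)}\)
locally nilpotent for \(k\geq0\), so the binomial theorem gives
\[
f^N(z)m\in z^{N-C}M[[z]],\qquad g^N(w)m\in w^{-C}M[[w]],
\]
with \(C\) independent of \(N\). The assumption on the OPE says that
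\[
(z-w)^n[f^N(z),g^N(w)]m=\lambda\,\delta(z-w)m
\]
for some \(n\geq0\) and \(\lambda\neq0\). When \(N>2C\), the coefficient of
\(z^Cw^{-C-1}\) is zero on the left and \(\lambda m\) on the right. Hence
\(m=0\).

This reasoning applies to any vector of any quotient of \(M\), graded or not.
Every submodule \(K\subset M\) is therefore the preimage of its localization
\(K_f\), and the four assertions of the theorem can be read off from this one
fact. In particular, the ascending chain condition is obtained for all
submodules, whether or not they are stable under the quasi-conformal actions.
The same reasoning describes \(M\) explicitly inside \(M_f\)
(Proposition~\ref{prop:full}).

The proof in \cite{ADS} takes a different route. It chooses a lowest weight
vector, shows that the powers of \(f\) and \(g\) are primary, uses commutators
with the operators \(L'_n\) to pass from the vanishing of one mode to the
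vanishing of the higher ones, and concludes with the iterate identity.
Simplicity requires a further argument, including the stability of the
localization kernels under the quasi-conformal action. For the geometric form,
where \(f\) may be inhomogeneous, the proof is repeated using joint eigenvectors
of the two gradings. None of these steps is needed here, and the geometric form
follows directly from the general one.

Several ingredients are due to others. The full contraction of high powers, and
its verification for invariant polynomials by a positive Hermitian form, are
ideas of \cite{ADS}. Localization of vertex algebras goes back to \cite{MSV}
and \cite{B}. The use of nilpotent modes in expanding products of weight-zero
fields appears in \cite[Section 2]{B} and \cite[Lemma 3.7]{ADS}, and Laurent
series with nilpotent polar part are basic to \cite{KV}. What we add is the
comparison of orders above. We take from \cite{B,ADS} the construction of the
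objects named in the theorem. Beyond that, the proof uses only the standard
identities of vertex algebra theory \cite{Kac}.

\medskip
Section~\ref{sec:prelim} fixes notation, estimates the powers of a commuting
field, and recalls the definition of localization.
Section~\ref{sec:faithful} contains the general theorem, and
Section~\ref{sec:geometric} its geometric form.

\medskip
We work over \(\C\), and vertex algebras may be superalgebras. A submodule is
any subspace stable under all modes, and a morphism is any linear map commuting
with all modes. An ideal of \(V\) is a submodule of \(V\) stable under the
translation operator \(T\).

\section{Vertex algebras, commuting fields, and localization}\label{sec:prelim}

\subsection{Contractions and gradings}
Let \(V\) be a vertex algebra, and write \(a(z)=\sum_ka_{(k)}z^{-k-1}\) for
the field of \(a\in V\) on a module. For even \(a,b\in V\), the commutator
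formula reads
\[
[a(z),b(w)]=\sum_{j\geq0}(a_{(j)}b)(w)\,\frac{\partial_w^j}{j!}\delta(z-w),
\qquad \delta(z-w)=\sum_{k\in\Z}z^kw^{-k-1}.
\]
We say that \(a\) and \(b\) \emph{contract fully} if there are \(n\geq0\) and
\(\lambda\in\C^\times\) such that \(a_{(n)}b=\lambda\vac\) and \(a_{(j)}b=0\)
for \(j>n\). By skew-symmetry, this condition is symmetric in \(a\) and \(b\).
When it holds, multiplying the commutator formula by \((z-w)^n\) gives
\begin{equation}\label{eq:delta}
(z-w)^n[a(z),b(w)]=\lambda\,\delta(z-w)
\end{equation}
on every \(V\)-module.

A \emph{nonnegative grading} of \(V\) is a decomposition
\(V=\bigoplus_{\Delta\in\mathbb Q_{\geq0}}V_\Delta\) for which \(a_{(k)}\) has
degree \(\Delta-k-1\) whenever \(a\in V_\Delta\). A module is \emph{bounded
below} for this grading if it has a decomposition \(M=\bigoplus_{d\in\C}M_d\)
obeying the same rule, with \(M_d=0\) for \(\on{Re}d\ll0\). If \(a\in V_0\) and
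\(k\geq0\), then \(a_{(k)}\) lowers degrees by at least one. Thus
\(a_{(k)}a=0\), and \(a_{(k)}\) is locally nilpotent on every module that is
bounded below.

\subsection{Powers of a commuting field}
\begin{lemma}\label{lem:binomial}
Let \(R\) be a commutative ring and \(s\in\Z\). If the coefficient of \(z^i\)
in \(\phi\in R((z))\) is nilpotent for every \(i<s\), then there is an integer
\(C\geq0\) such that \(\phi^N\in z^{sN-C}R[[z]]\) for all \(N\geq0\).
\end{lemma}
\begin{proof}
Write \(z^{-s}\phi=P+Q\), where \(P\) is the polar part and \(Q\in R[[z]]\).
As a finite sum of nilpotent elements, \(P\) is nilpotent. Hence all its powers
lie in \(z^{-C}R[[z]]\) for a single \(C\). By the binomial theorem, so do all
powers of \(P+Q\).
\end{proof}

Call an even element \(a\in V\) \emph{self-commuting} if \(a_{(k)}a=0\) for
\(k\geq0\), and put \(a^N=(a_{(-1)})^N\vac\). The modes of such an element
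commute on every module \(M\). Given \(m\in M\), let \(R\) be the commutative
algebra generated by these modes, modulo the ideal of operators that kill
\(m\). Then \(a(z)\) defines an element of \(R((z))\). Normal ordering has no
effect in this commutative ring, so \(a^N(z)m=a(z)^Nm\).

We say that an operator is \emph{nilpotent on} \(m\) if one of its powers kills
\(m\). If \(a_{(k)}\) is nilpotent on \(m\) for every \(k\geq-s\), then
Lemma~\ref{lem:binomial} provides \(C\geq0\) with
\begin{equation}\label{eq:order}
a^N(z)m\in z^{sN-C}M[[z]]\qquad\text{for all }N\geq0.
\end{equation}

\subsection{Localization}\label{subsec:loc}
We recall the definitions from \cite[Propositions 2.3 and 3.5]{B} and
\cite[Section 3]{ADS}. Let \(V\) be nonnegatively graded, let \(f\in V_0\) be
even, and let \(M\) be bounded below. Put \(D=f_{(-1)}\) and
\[
M_f=\C[D,D^{-1}]\otimes_{\C[D]}M,
\qquad \eta\colon M\to M_f,\quad m\mapsto1\otimes m.
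\]
The sources invert all the operators \((f^r)_{(-1)}\), with the same result.
Indeed, in the ring \(R\) attached to any \(m\in M\), the difference
\((f^r)_{(-1)}-D^r\) lies in the ideal generated by the nilpotent elements
\(f_{(k)}\), \(k\geq0\). It is therefore locally nilpotent, and it commutes
with \(D\).

The vertex algebra \(V_f\) is generated by the image of \(V\) and by
\(f^{-1}\). These act on \(M_f\) by
\begin{equation}\label{eq:action}
\begin{aligned}
a(z)D^{-r}m&=\sum_{i\geq0}D^{-r(i+1)}\,(\on{ad}D^r)^i\bigl(a(z)\bigr)m,\\
f^{-1}(z)D^{-r}m&=\sum_{i\geq0}D^{-r-i-1}\bigl(D-f(z)\bigr)^im,
\end{aligned}
\qquad(a\in V,\ m\in M,\ r\geq0).
\end{equation}
The first sum is finite because \([D,a(z)]\) involves only the fields of the
states \(f_{(j)}a\), \(j\geq0\), whose weights are lower by at least one. The
second is finite in each power of \(z\) by Lemma~\ref{lem:binomial} with
\(s=1\).

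For any submodule \(K\subset M\), put
\(K_f=\bigcup_rD^{-r}\eta(K)\). Formulas \eqref{eq:action} show that \(K_f\) is
a \(V_f\)-submodule of \(M_f\). If \(I\subset V\) is an ideal, then so is
\(I_f\subset V_f\), because
\(TD^{-r}a=D^{-r}Ta-rD^{-r-1}f_{(-2)}a\). Since \(D\) is even and of degree
zero, \(K_f\) is homogeneous for parity or weight whenever \(K\) is.

\section{The Faithfulness Theorem for one localization}\label{sec:faithful}

\subsection{A vanishing lemma}
\begin{definition}
Two self-commuting elements \(f,g\) of a vertex algebra form a
\emph{contracting pair} if \(f^N\) and \(g^N\) contract fully for infinitely
many \(N\).
\end{definition}

\begin{lemma}\label{lem:vanishing}
Let \((f,g)\) be a contracting pair in \(V\), and let \(m\) be a vector in an
arbitrary \(V\)-module \(M\). If each of the operators
\[
f_{(k)}\quad(k\geq-1),\qquad g_{(k)}\quad(k\geq0)
\]
is nilpotent on \(m\), then \(m=0\).
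\end{lemma}
\begin{proof}
Apply \eqref{eq:order} to \(f\) with \(s=1\) and to \(g\) with \(s=0\). We
obtain \(C\geq0\) such that
\[
f^N(z)m\in z^{N-C}M[[z]],\qquad g^N(w)m\in w^{-C}M[[w]]
\]
for all \(N\). Choose \(N>2C\) for which \(f^N\) and \(g^N\) contract fully. By
\eqref{eq:delta},
\[
(z-w)^nf^N(z)g^N(w)m-(z-w)^ng^N(w)f^N(z)m=\lambda\,\delta(z-w)m,
\]
with \(n\geq0\) and \(\lambda\neq0\). In the first term every exponent of \(w\)
is at least \(-C\). In the second term every exponent of \(z\) is at least
\(N-C>C\). Taking the coefficient of \(z^Cw^{-C-1}\) gives \(0=\lambda m\).
\end{proof}

\subsection{Vertex algebras with two gradings}
Suppose that \(V\) has two nonnegative gradings
\(V=\bigoplus V_\Delta=\bigoplus V'_\Delta\). Let \(V\on{-mod}_{++}\) be the
category of \(V\)-modules that are bounded below for each of them. No
compatibility between the gradings is required.

\begin{theorem}\label{th:faithful}
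Let \(f\in V_0\) and \(g\in V'_0\) form a contracting pair, and let
\(M\in V\on{-mod}_{++}\). Then
\begin{equation}\label{eq:saturated}
\eta^{-1}(K_f)=K\qquad\text{for every submodule }K\subset M.
\end{equation}
Consequently:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map \(\eta\colon M\to M_f\) is injective. In particular, \(M_f=0\)
implies \(M=0\).
\item Let \(\varphi\colon M\to M'\) be a morphism in \(V\on{-mod}_{++}\). If
\(\varphi_f\) is injective, so is \(\varphi\). If \(\varphi_f\) is surjective,
so is \(\varphi\).
\item If \(M_f\) is a Noetherian \(V_f\)-module, then \(M\) is a Noetherian
\(V\)-module.
\item If \(V_f\) is simple, so is \(V\).
\end{enumerate}
The same statements hold with \(g\) in place of \(f\).
\end{theorem}
\begin{proof}
Clearly \(K\subset\eta^{-1}(K_f)\). Conversely, let \(\eta(m)\in K_f\). Then
\((f_{(-1)})^rm\in K\) for some \(r\), so \(f_{(-1)}\) is nilpotent on the
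class \(\bar m\in M/K\). The operators \(f_{(k)}\) and \(g_{(k)}\) with
\(k\geq0\) are locally nilpotent on \(M\), hence on \(M/K\).
Lemma~\ref{lem:vanishing} gives \(\bar m=0\), which proves
\eqref{eq:saturated}.

(1) Take \(K=0\).

(2) If \(\varphi_f\) is injective, then so is
\(\eta\circ\varphi=\varphi_f\circ\eta\), and hence so is \(\varphi\). If
\(\varphi_f\) is surjective, then \(\varphi(M)_f=M'_f\), and
\eqref{eq:saturated} gives \(\varphi(M)=M'\).

(3) By \eqref{eq:saturated}, the assignment \(K\mapsto K_f\) preserves strict
inclusions.

(4) For an ideal \(I\subset V\), the ideal \(I_f\) is \(0\) or \(V_f\). Thus
\(I=\eta^{-1}(I_f)\) is \(0\) or \(V\).

Finally, the hypotheses are symmetric in \(f\) and \(g\).
\end{proof}

We now specialize to the setting of \cite[Theorem 4.2]{ADS}. There, \(V\) has
two quasi-conformal structures \((L_n)_{n\geq-1}\) and \((L'_n)_{n\geq-1}\), and
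the eigenspaces of \(L_0\) and \(L'_0\) are nonnegative gradings of \(V\). On a
module in the category \(V\on{-mod}_{L,L',\geq0}\) of \cite{ADS}, these two
operators act locally finitely with spectra bounded below. Covariance gives
\([L_0,a_{(k)}]=(\Delta-k-1)a_{(k)}\) for \(a\in V_\Delta\), and likewise for
\(L'_0\). The generalized eigenspaces therefore make every such module an
object of \(V\on{-mod}_{++}\).

\begin{corollary}\label{cor:ADS}
In this setting, let \(f\in V_0\cap V'_{p/q}\) and \(g\in V'_0\) be even, where
\(p,q\) are positive integers. Suppose that
\[
(f^{Nq})_{(Np-1)}g^{Nq}\in\C^\times\vac
\qquad\text{for infinitely many }N.
\]
Then all conclusions of Theorem~\ref{th:faithful} hold for \(V\) and for the
objects and morphisms of \(V\on{-mod}_{L,L',\geq0}\).
\end{corollary}
\begin{proof}
The vector \((f^{Nq})_{(j)}g^{Nq}\) has \(L'_0\)-weight \(Np-j-1\), so it
vanishes for \(j>Np-1\). Hence \((f,g)\) is a contracting pair.
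\end{proof}

This contains all four parts of \cite[Theorem 4.2]{ADS}. That theorem assumes
in addition that \(f\) is primary for \(L'\), and it imposes each hypothesis on
both localizations.

\begin{remark}
Although the second localization can be dropped, the second lower bound cannot.
Let \(V\) be the \(\beta\gamma\) system of rank one, with \(f=\gamma\) and
\(g=\beta\). The module \(M=V_\gamma/V\) is nonzero and bounded below for the
first grading, but \(M_\gamma=0\).
\end{remark}

\subsection{Recovering a module from its localization}
The next statement goes beyond the Faithfulness Theorem and is not needed for
its geometric form.

\begin{proposition}\label{prop:full}
Under the hypotheses of Theorem~\ref{th:faithful},
\begin{equation}\label{eq:recover}
\eta(M)=\{x\in M_f\mid g_{(k)}\text{ is nilpotent on }x
\text{ for every }k\geq0\}.
\end{equation}
For \(M,M'\in V\on{-mod}_{++}\), localization is a bijection
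\(\on{Hom}_V(M,M')\to\on{Hom}_{V_f}(M_f,M'_f)\).
\end{proposition}
\begin{proof}
The inclusion \(\subset\) is clear. On the \(V\)-module \(M_f/\eta(M)\), every
\(f_{(k)}\) with \(k\geq-1\) is locally nilpotent, so
Lemma~\ref{lem:vanishing} gives the other inclusion. By \eqref{eq:recover}, a
morphism \(\psi\colon M_f\to M'_f\) maps \(\eta(M)\cong M\) into
\(\eta(M')\cong M'\). Since \(\psi\) commutes with \(D\), it is the
localization of this restriction, and of no other morphism.
\end{proof}

\section{Chiral Hamiltonian reduction and restriction to an open set}
\label{sec:geometric}

\subsection{The commutant and the BRST reduction}
We recall the setting of \cite[Sections 5.1--5.3]{ADS}. Let \(W_0,W_1\) be
finite-dimensional representations of a connected reductive group \(G\), whose
Lie algebra \(\g\) has Killing form \(\kappa_\g\). Assume that
\[
\on{tr}_{W_0}(xy)-\on{tr}_{W_1}(xy)=\kappa_\g(x,y),\qquad
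\on{tr}_{W_0}x=\on{tr}_{W_1}x\qquad(x,y\in\g).
\]
Let \(\mathcal A\) be the tensor product of the \(\beta\gamma\) system of
\(W_0\) and the \(bc\) system of \(W_1\). Its even generators \(\beta^i\) and
\(\gamma^i\) correspond to dual bases of \(W_0\) and \(W_0^*\), and
\(\beta^i(z)\gamma^j(w)\sim\delta_{ij}/(z-w)\). In this section, \(V\) denotes
any one of
\[
\mathcal C=\mathcal A^{\g[t]},\qquad
\mathbf V=H^{\infty/2+0}(\widehat\g_{-\kappa_\g},\g,\mathcal A),\qquad
H^{\infty/2+\bullet}(\widehat\g_{-\kappa_\g},\g,\mathcal A).
\]

We use only the following parts of the construction. The algebra \(V\) inherits
two nonnegative gradings, given by operators \(L_0\) and \(L'_0\). In the
first, \(\gamma,c\) have weight zero and \(\beta,b\) have weight one. In the
second, these weights are interchanged. There is a homomorphism
\(\mathcal C\to V\) preserving both gradings, namely the identity or
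\(a\mapsto[a\otimes\vac]\). The commutant contains the invariant rings
\[
A=\C[\gamma]^G=\mathcal O(W_0)^G\subset\mathcal C_0,\qquad
A'=\C[\beta]^G=\mathcal O(W_0^*)^G\subset\mathcal C'_0.
\]
Put \(\widetilde X=\on{Spec}A\) and \(\widetilde X^*=\on{Spec}A'\). Each
\(M\in V\on{-mod}_{++}\) defines a sheaf \(\widetilde M\) on \(\widetilde X\)
whose sections over the principal open set \(\widetilde X_f\) are \(M_f\). It
is a module over the sheaf of vertex algebras \(\widetilde V\). The second
grading gives sheaves on \(\widetilde X^*\) in the same way.

\subsection{Contracting pairs of invariants}
The positivity used below is that of the classical Fischer inner product, as in
\cite[Lemma 5.2]{ADS}.

\begin{lemma}\label{lem:invariants}
Every nonconstant element of \(A\) forms a contracting pair in \(\mathcal C\)
with some element of \(A'\). The same holds with \(A\) and \(A'\) interchanged.
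\end{lemma}
\begin{proof}
Take the basis of \(W_0\) to be orthonormal for a Hermitian inner product
invariant under a maximal compact subgroup of \(G\). This subgroup then acts on
the \(\beta^i\) and on the \(\gamma^i\) by complex conjugate matrices. Let
\(f\in A\) have degree \(d\geq1\), and let \(h(\gamma)\in A\) be its component
of degree \(d\). Put \(g=\bar h(\beta)\), where the bar conjugates the
coefficients. Then \(g\) is fixed by the compact subgroup, which is Zariski
dense in \(G\), so \(g\in A'\).

On \(\C[\gamma]\subset\mathcal A\), the mode \(\beta^i_{(0)}\) acts as
\(\partial_i=\partial/\partial\gamma^i\), and \(\beta^i_{(k)}\) acts as zero for
\(k>0\). All modes of the \(\beta^i\) commute, and \(\bar h^N\) is homogeneous
of degree \(Nd\). Therefore
\[
g^N(z)f^N\in z^{-Nd}\,\bar h^N(\partial)f^N+z^{1-Nd}\mathcal A[[z]].
\]
The operator \(\bar h^N(\partial)\) kills \(f^N-h^N\), which has degree less
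than \(Nd\). Writing \(h^N=\sum_\alpha u_\alpha\gamma^\alpha\), we find
\[
\bar h^N(\partial)f^N=\sum_\alpha\alpha!\,|u_\alpha|^2>0.
\]
Thus \(g^N\) and \(f^N\) contract fully for every \(N\geq1\). Interchanging
\(\beta\) and \(\gamma\) only replaces \(\partial\) by \(-\partial\).
\end{proof}

\subsection{Faithfulness on one open set}
\begin{theorem}\label{th:geometric}
Let \(U\) be a nonempty open subset of \(\widetilde X\) or of
\(\widetilde X^*\), and let \(M\in V\on{-mod}_{++}\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The restriction map \(\iota\colon M\to\widetilde M(U)\) is injective. In
particular, \(\widetilde M(U)=0\) implies \(M=0\).
\item Let \(\varphi\colon M\to M'\) be a morphism in \(V\on{-mod}_{++}\). If the
induced map \(\varphi_U\) on sections over \(U\) is injective, so is
\(\varphi\). If \(\varphi_U\) is surjective, so is \(\varphi\).
\item If \(\widetilde M(U)\) is a Noetherian \(\widetilde V(U)\)-module, then
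\(M\) is a Noetherian \(V\)-module.
\item If \(\widetilde V(U)\) is simple, so is \(V\).
\end{enumerate}
\end{theorem}
\begin{proof}
The two cases are alike, so let \(U\subset\widetilde X\). Choose a nonzero
\(f\in A\) with \(\widetilde X_f\subset U\). Then \eqref{eq:saturated} holds
for \(f\). This is trivial if \(f\) is constant. Otherwise it follows from
Theorem~\ref{th:faithful}, applied to the image in \(V\) of the pair given by
Lemma~\ref{lem:invariants}. The map \(\eta\) factors through restriction:
\[
M\xrightarrow{\ \iota\ }\widetilde M(U)\xrightarrow{\ \rho\ }M_f.
\]

(1) Since \(\eta\) is injective, so is \(\iota\).

(2) The first claim follows from (1). Suppose that \(\varphi_U\) is surjective,
and let \(m'\in M'\). Writing \(\iota(m')=\varphi_U(x)\), we get
\(\eta(m')=\varphi_f(\rho(x))\in\varphi(M)_f\). Hence \(m'\in\varphi(M)\) by
\eqref{eq:saturated}.

(3) For a submodule \(K\subset M\), the space \(K^U=\rho^{-1}(K_f)\) is a
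\(\widetilde V(U)\)-submodule of \(\widetilde M(U)\), and
\(\iota^{-1}(K^U)=K\) by \eqref{eq:saturated}. So \(K\mapsto K^U\) preserves
strict inclusions.

(4) For an ideal \(I\subset V\), the ideal \(I^U\) is \(0\) or
\(\widetilde V(U)\). Thus \(I=\iota^{-1}(I^U)\) is \(0\) or \(V\).
\end{proof}

This contains \cite[Theorem 5.3]{ADS}, where each hypothesis is imposed both on
an affine open subset of \(\widetilde X\) and on its Fourier dual in
\(\widetilde X^*\).

\subsection{A criterion for extending sections}
On \(\mathbf V\), the operator \(L'_0\) is a mode of a conformal vector, so it
acts on the sections of \(\widetilde{\mathbf V}\) over any open subset of
\(\widetilde X\).

\begin{corollary}\label{cor:sections}
Let \(U\subset\widetilde X\) be open and nonempty. If \(L'_0\) acts on
\(\widetilde{\mathbf V}(U)\) locally finitely with spectrum bounded below, then
\(\iota\colon\mathbf V\to\widetilde{\mathbf V}(U)\) is an isomorphism.
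\end{corollary}
\begin{proof}
We may assume that \(U\neq\widetilde X\). Take \(f\) and \(\rho\) as in the
preceding proof. Then \(f\) is nonconstant, and Lemma~\ref{lem:invariants}
gives it a partner \(g\in A'\). For every nonzero \(e\in A\), the map
\(\mathbf V\to\mathbf V_{ef}\) is injective by Theorem~\ref{th:geometric}(1),
and hence so is \(\mathbf V_e\to\mathbf V_{ef}\). A section over \(U\) that
vanishes on \(\widetilde X_f\) therefore vanishes on every principal open
subset of \(U\). Thus \(\rho\) is injective.

By hypothesis, each \(g_{(k)}\) with \(k\geq0\) is locally nilpotent on
\(\widetilde{\mathbf V}(U)\). By \eqref{eq:recover}, the image of \(\rho\) lies
in \(\eta(\mathbf V)=\rho(\iota(\mathbf V))\). So the injective map \(\iota\)
is surjective.
\end{proof}

\begin{remark}
For the smooth quotient \(X\subset\widetilde X\) studied in \cite{ADS}, the
hypothesis of Corollary~\ref{cor:sections} is verified in
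\cite[Proposition 5.15]{ADS}, a geometric statement that we do not reprove.
Given that statement, the corollary yields the global-sections isomorphism
\cite[Theorem 5.14]{ADS} without comparing symbols on a second localization.
\end{remark}

\end{document}
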